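\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convexification and s.o.s. approximation]{Short proofs of convexification\\ and sums of squares approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurdyka and Spodzieja proved that if a polynomial $f$ is positive on a closed convex set $X\subset\rr^n$ and its leading form vanishes only at the origin, then $(1+|x|^2)^Nf$ is strongly convex on $X$ for large $N$. We deduce this from one observation: after homogenization, the $N$th root of this polynomial is a small perturbation of the squared Euclidean norm. We also give a short proof of their sums of squares approximation theorem which uses neither moment theory nor any quoted Positivstellensatz. Finally, we recover their explicit exponent, their criterion for convexity at infinity, and the convergence of their proximity algorithm.
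\end{abstract}
\maketitle

\section*{Introduction}

This note concerns the two theorems which give the paper \cite{KS} of K.~Kurdyka and S.~Spodzieja its title. One approximates nonnegative polynomials by elements of a small cone built from sums of squares. The other makes a positive polynomial convex by multiplying it by a power of $1+|x|^2$. We prove both at full strength, using only calculus, the binomial theorem and compactness. The two proofs are independent of each other. The last two sections treat a converse and an application of the convexification theorem.

\subsection{Notation and known results}

Let $x=(x_1,\dots,x_n)$, and let $\Sigma$ be the set of sums of squares in $\rr[x]$. For $f\in\rr[x]$ of degree $d$ we write $f_d$ for its leading form. The Hessian matrix of a function $\vf$ is denoted by $H\vf$, and $A\succeq B$ means that $A-B$ is positive semidefinite. If $H\vf\succeq\mu I$ on a convex set $X$, where $\mu>0$, then by Taylor's formula $\vf$ is \emph{strongly convex} on $X$:
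\[
\vf(y)\ge\vf(x)+\langle\nabla\vf(x),y-x\rangle+\tfrac{\mu}{2}|y-x|^2\quad\text{for }x,y\in X.
\]
Throughout we put
\[
\vf_N(x)=(1+|x|^2)^Nf(x).
\]
The two theorems are the following; we use the numbering of the arXiv version of~\cite{KS}.

\begin{enumerate}
\item[(A)] \cite[Theorem 1.1]{KS}. A polynomial nonnegative on $\{g_1\ge0,\dots,g_r\ge0\}$, where $g_i\in\rr[x]$, is a limit, uniformly on compact sets and in the $l_1$-norm of coefficients, of polynomials $\sigma+\sum_i\theta(g_i)g_i$ with $\sigma\in\Sigma$ and $\theta$ a sum of squares in one variable.
\item[(B)] \cite[Theorems 4.1 and 5.5]{KS}. Let $f$ be bounded below by a positive constant on a closed convex set $X$. If $X$ is compact or $f_d^{-1}(0)=\{0\}$, then $\vf_N$ is strongly convex on $X$ for all large $N$.
\end{enumerate}

In \cite{KS}, statement (A) is reduced to the theorem of C.~Berg, J.~P.~R.~Christensen and P.~Ressel \cite{BCR} that polynomials nonnegative on $[-1,1]^n$ are $l_1$-limits of sums of squares. The proofs of that theorem in \cite{BCR} and by J.~B.~Lasserre and T.~Netzer \cite{LN} rest on duality and moment theory. The proof by M.~Ghasemi, M.~Marshall and S.~Wagner \cite{GMW} rests on Jacobi's representation theorem.

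The original proof of (B) starts from an estimate in one variable, split into two ranges, and extends it to unbounded intervals by locating zeros. It then makes the constants uniform over all affine lines, and joins a compact part of $X$ to a part near infinity. K.~Kurdyka, K.~Kuta and S.~Spodzieja \cite{KKS} later treated the factor $e^{N|x|^2}$ by estimating a discriminant, again separately on the two parts. A.~N.~Abdullah, K.~Rosiak and S.~Spodzieja \cite{ARS} extended the compact case to powers of any positive strongly convex $C^2$ function. For positive definite forms on the whole of $\rr^n$, convexification by powers of $|x|^2$ is due to B.~Reznick \cite[Theorem 4.6]{Rez}.

\subsection{Contributions of this note}

Our main simplification is the proof of (B) in Theorem \ref{convex}. Let $F(z)$ be the homogenization of $f$. The homogenization of $\vf_N$ has $N$th root $|z|^2F(z)^{1/N}$, which tends to $|z|^2$ in the $C^2$ sense on the compact part of the unit sphere corresponding to $X$. So the Hessian of this root is eventually positive definite there, and homogeneity does the rest. There is no reduction to lines, no estimate of derivatives or zeros of $f$, and no separate argument for unbounded sets.

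The closest earlier argument is Reznick's, and the idea of taking a root appears there. He uses the root which is homogeneous of degree one and computes its second derivative along a line. With the $N$th root the limiting Hessian is nondegenerate, so continuity replaces the computation. Moreover, $F$ need only be positive on the part of the sphere under consideration.

For (A) we show that three elementary devices suffice, with no density or representation theorem behind them. None of the three is new. The first is M.~Schweighofer's penalty \cite{Sch}, with the monotonicity argument of D.~Grimm, T.~Netzer and M.~Schweighofer \cite[Theorem 4]{GNS}. The second is the classical expansion of Bernstein and Hausdorff (see \cite{DSS}). The third is the binomial series for the square root, used as in \cite[Section 3]{GMW}. The first two also give the exact representation on compact sets. That deduction follows the plan of G.~Averkov \cite{Av}, with the Bernstein expansion in place of the theorems of P\'olya, Farkas and Handelman.

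We do not revisit the degree estimates for $\theta$ in \cite[Section 2]{KS}.

\section{Approximating nonnegative polynomials}

In this section $X=\{x\in\rr^n:g_1(x)\ge0,\dots,g_r(x)\ge0\}$, where $g_i\in\rr[x]$. For $\rho>0$ and a polynomial or power series $p=\sum p_\alpha x^\alpha$ put
\[
\|p\|_\rho=\sum|p_\alpha|\rho^{|\alpha|}.
\]
This norm is submultiplicative, is nondecreasing in $\rho$, and bounds $|p|$ on $[-\rho,\rho]^n$. For $\rho=1$ it is the $l_1$-norm. Hence the following theorem contains (A).

\begin{theorem}\label{approx}
Let $f\in\rr[x]$ be nonnegative on $X$. For every integer $\nu\ge1$ there are $\sigma\in\Sigma$ and a square $\theta\in\rr[t]$ such that
\[
\Big\|f-\sigma-\sum_{i=1}^r\theta(g_i)g_i\Big\|_\nu\le\frac2\nu.
\]
\end{theorem}

\begin{lemma}\label{cube}
Let $Q=[-R,R]^n$, $R>0$, and let $f\in\rr[x]$ be positive on $X\cap Q$. Then for some square $\theta\in\rr[t]$ the polynomial $P=f-\sum_i\theta(g_i)g_i$ is a nonnegative linear combination of products of the polynomials $R\pm x_j$.
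\end{lemma}

\begin{proof}
Choose $A>0$ with $g_i\le A$ on $Q$ for all $i$, and put
\[
P_k=f-\sum_{i=1}^r(1-g_i/A)^{2k}g_i,\qquad k\ge1.
\]
For fixed $t\le A$ the sequence $(1-t/A)^{2k}t$ is nonincreasing. It tends to $0$ if $t\ge0$ and to $-\infty$ if $t<0$. So on $Q$ the sequence $P_k$ is nondecreasing, with limit $f$ on $X\cap Q$ and $+\infty$ elsewhere. The relatively open sets $\{x\in Q:P_k(x)>0\}$ thus increase and cover $Q$. By compactness, some $P=P_k$ is positive on $Q$.

In the coordinates $u_j=(R+x_j)/(2R)$ the cube is $[0,1]^n$, and we have $1-u_j=(R-x_j)/(2R)$. For integers $0\le a\le L$, expanding $t^a(t+(1-t))^{L-a}$ gives
\[
t^a=\sum_{l=0}^L\frac{l(l-1)\cdots(l-a+1)}{L(L-1)\cdots(L-a+1)}\,b_l(t),
\qquad b_l(t)=\binom Ll t^l(1-t)^{L-l}.
\]
For fixed $a$ and $L\to\infty$ the fraction is $(l/L)^a+O(1/L)$, uniformly in $l$. Apply this to each variable in each monomial of $P(u)$. We obtain
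\[
P(u)=\sum_{l\in\{0,\dots,L\}^n}c_l\,b_{l_1}(u_1)\cdots b_{l_n}(u_n),
\qquad c_l=P(l/L)+O(1/L),
\]
again uniformly in $l$. Since $P$ has a positive minimum on the cube, all the $c_l$ are positive for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Take $R=2\nu$, and let $P=f+1/\nu-\sum_i\theta(g_i)g_i$ be given by Lemma \ref{cube} for $f+1/\nu$. Let $C$ be the closure of $\Sigma$ in $(\rr[x],\|\cdot\|_\nu)$. Like $\Sigma$, it is stable under sums and products. The Taylor series of $\sqrt{R\pm x_j}$ has radius of convergence $R>\nu$, so it converges in the norm $\|\cdot\|_\nu$, and the squares of its partial sums tend to $R\pm x_j$. Thus $R\pm x_j\in C$, and hence $P\in C$. It remains to choose $\sigma\in\Sigma$ with $\|P-\sigma\|_\nu\le1/\nu$.
\end{proof}

The lemma also gives \cite[Corollary 2.1]{KS}, without Putinar's theorem.

\begin{cor}
Let $R>0$ and $h=R^2-|x|^2$. If $f\in\rr[x]$ is positive on $X$, then $f=\sigma_0+\sigma_1h+\sum_i\theta(g_i)g_i$ for some $\sigma_0,\sigma_1\in\Sigma$ and a square $\theta\in\rr[t]$.
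\end{cor}

\begin{proof}
The cone $\Sigma+\Sigma h$ is stable under sums and products, and it contains
\[
2R(R\pm x_j)=(R\pm x_j)^2+\sum_{i\ne j}x_i^2+h.
\]
So it contains the polynomial $P$ of Lemma \ref{cube}.
\end{proof}

\section{Convexifying polynomials on closed sets}

For $X\subset\rr^n$ let $X_\infty$ be the set of all limits of sequences $x_k/|x_k|$ with $x_k\in X$ and $|x_k|\to\infty$. We shall assume that $f_d$ has no zero in $X_\infty$. This holds if $X$ is compact, and also if $f_d^{-1}(0)=\{0\}$, so the next theorem covers both cases of~(B).

\begin{theorem}\label{convex}
Let $X\subset\rr^n$ be a nonempty closed set, and let $f\in\rr[x]$ be a polynomial of degree $d$, positive on $X$, such that $f_d$ has no zero in $X_\infty$. Then for every sufficiently large integer $N$ there is $\mu>0$ such that $H\vf_N\succeq\mu I$ on $X$. In particular, if $X$ is convex, then $\vf_N$ is strongly convex on $X$.
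\end{theorem}

\begin{proof}
Let $F(z)$, $z\in\rr^{n+1}$, be the form of degree $d$ with $F(1,x)=f(x)$; then $F(0,x)=f_d(x)$. Let $K$ be the closure in the unit sphere of
\[
\{(1,x)/|(1,x)|:x\in X\}.
\]
As $X$ is closed, the only points added by taking the closure are the points $(0,v)$ with $v\in X_\infty$. At these points $F$ is nonnegative by continuity and nonzero by assumption. So $m=\min_KF>0$.

The function
\[
h_\ve(z)=|z|^2F(z)^\ve
\]
is smooth in $(\ve,z)$ on $\rr\times\{F>0\}$, and $Hh_0=2I$. Since $K$ is compact, we have $Hh_\ve\succeq I$ on $K$ for all small $\ve>0$. Since $h_\ve$ is positively homogeneous of degree $2+d\ve$, it follows that
\[
Hh_\ve(\lambda z)=\lambda^{d\ve}Hh_\ve(z)\succeq I
\quad\text{and}\quad h_\ve(\lambda z)\ge m^\ve
\qquad\text{for }z\in K,\ \lambda\ge1.
\]
Every point $(1,x)$ with $x\in X$ is of this form $\lambda z$. So for large $N$ the function $u(x)=h_{1/N}(1,x)$ satisfies $Hu\succeq I$ and $u\ge m^{1/N}$ on $X$. Finally, $\vf_N=u^N$ on the open set $\{f>0\}$, and therefore on $X$
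\begin{equation}\label{power}
H(u^N)=Nu^{N-1}Hu+N(N-1)u^{N-2}\,\nabla u\,(\nabla u)^T\succeq Nu^{N-1}Hu.
\end{equation}
The assertion follows with $\mu=Nm^{1-1/N}$.
\end{proof}

This completes the proof of (B). To get an explicit exponent on a compact set, it is enough to write out the second derivative of the same root. We allow an arbitrary centre $\xi\in\rr^n$, and put $\vf_{N,\xi}(x)=(1+|x-\xi|^2)^Nf(x)$.

\begin{prop}\label{explicit}
Let $X$ be compact and convex. Suppose that for all $x\in X$ and all unit vectors $v$,
\begin{gather*}
|x-\xi|\le R,\qquad f(x)\ge m>0,\\
\sqrt{1+R^2}\,|\partial_vf(x)|\le D,\qquad (1+R^2)|\partial_v^2f(x)|\le D.
\end{gather*}
Put $\kappa=D/m$. Then $\vf_{N,\xi}$ is strongly convex on $X$ for every integer $N>\kappa(\kappa+5)/2$.
\end{prop}

\begin{proof}
Let $\ve=1/N$, $w=1+|x-\xi|^2$ and $u=wf^\ve$. On $X$ we have
\begin{align*}
f^{-\ve}\partial_v^2u
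&=2+4\ve\langle x-\xi,v\rangle\frac{\partial_vf}{f}
+\ve w\frac{\partial_v^2f}{f}-\ve(1-\ve)w\Big(\frac{\partial_vf}{f}\Big)^2\\
&\ge2-\ve(4\kappa+\kappa+\kappa^2)>0.
\end{align*}
Since $u\ge f^\ve\ge m^\ve$ on $X$, we conclude by \eqref{power}.
\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{KS} one has $\xi=0$, and for $f=\sum a_\alpha x^\alpha$ the constant $D$ is at least as large as both
\[
\sqrt{1+R^2}\sum_{|\alpha|\ge1}|\alpha|\,|a_\alpha|R^{|\alpha|-1}
\quad\text{and}\quad
(1+R^2)\sum_{|\alpha|\ge2}|\alpha|(|\alpha|-1)|a_\alpha|R^{|\alpha|-2}.
\]
Termwise differentiation shows that such a $D$ satisfies our assumptions. The exponent required there is at least $4\kappa^2+2$, which always exceeds $\kappa(\kappa+5)/2$. So Proposition \ref{explicit} includes the quantitative part of that theorem.
\end{remark}

\section{Convexity outside a ball}

The condition on the leading form is explained by \cite[Proposition 5.3]{KS}. We prove it in a slightly stronger form, in which (c) involves a single exponent.

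\begin{prop}
For a nonzero $f\in\rr[x]$ of degree $d$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $f_d>0$ on $\rr^n\setminus\{0\}$;
\item[\rm(b)] there is $R>0$ such that, for all large $N$, the matrix $H\vf_N(x)$ is positive definite whenever $|x|\ge R$;
\item[\rm(c)] for some integer $N\ge1$ we have $H\vf_N\succeq0$ outside a ball.
\end{enumerate}
\end{prop}

\begin{proof}
If (a) holds, then $f>0$ on $X=\{|x|\ge R\}$ for some $R$, and Theorem \ref{convex} gives (b). Clearly (b) implies (c).

Assume (c), and let $\psi=|x|^{2N}f_d$ be the leading form of $\vf_N$. For $x\ne0$,
\[
H\psi(x)=\lim_{t\to+\infty}t^{2-2N-d}\,(H\vf_N)(tx)\succeq0,
\]
so $\psi$ is convex. As $\psi$ and $\nabla\psi$ vanish at $0$, we get $\psi\ge0$. Suppose that $f_d(v)=0$ for some $v\ne0$, and choose $x$ with $f_d(x)\ne0$. Then
\[
0\le\psi(x+tv)\le\tfrac12\psi(2x)+\tfrac12\psi(2tv)=\tfrac12\psi(2x)\quad\text{for }t\in\rr.
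\]
But $\psi(x+tv)=|x+tv|^{2N}f_d(x+tv)$ is a polynomial in $t$ of degree at least $2N$, so it is unbounded. This contradiction proves (a).
\end{proof}

\section{Convergence of the proximity algorithm}

The application of (B) in \cite[Theorem 6.5]{KS} is proved there by stratifying $X$, gluing gradient trajectories across strata, and invoking a comparison principle for their lengths. We differentiate along one semialgebraic curve instead. The curve is an analogue of the curve of smallest gradients used by Kurdyka \cite{Ku} and in \cite{KS}. The final summation is of the kind used by H.~Attouch and J.~Bolte \cite{AB}.

We need three basic facts (see \cite[Chapters 2, 3, 6, 7]{vdD}). Sets defined by first order formulas from semialgebraic sets are semialgebraic. A semialgebraic subset of $\rr\times\rr^k$ which projects onto $J\subset\rr$ contains the graph of a semialgebraic map $J\to\rr^k$. A semialgebraic function on an interval $(c,c')$ is $C^1$ and monotone on some interval $(c,c+\delta)$.

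\begin{theorem}
Let $f\in\rr[x]$ be positive on a compact convex semialgebraic set $X$, and let $N\ge1$ be an integer. Let $a_0\in X$, and for $\nu\ge1$ let $a_\nu$ minimize $\vf_{N,a_{\nu-1}}$ on $X$. Then $a_\nu$ converges to a lower critical point of $f$ on $X$, that is, to a point $a\in X$ with $\langle\nabla f(a),x-a\rangle\ge0$ for all $x\in X$.
\end{theorem}

\begin{proof}
Let $0<m\le f\le M$ on $X$, and put $t_\nu=f(a_\nu)$, $s_\nu=|a_\nu-a_{\nu-1}|$. The set
\[
Z=\{(\xi,y)\in X\times X: y\text{ minimizes }\vf_{N,\xi}\text{ on }X\}
\]
is compact and semialgebraic. It suffices to show that $\sum s_\nu<\infty$. Indeed, then $a_\nu$ has a limit $a$ with $(a,a)\in Z$, and the assertion follows from $\nabla\vf_{N,a}(a)=\nabla f(a)$.

Minimality gives $(1+s_{\nu+1}^2)^Nt_{\nu+1}\le t_\nu$, whence
\begin{equation}\label{descent}
t_\nu-t_{\nu+1}\ge ms_{\nu+1}^2.
\end{equation}
So $t_\nu$ decreases to a limit $c$, and $s_\nu\to0$. If some $t_\nu$ equals $c$, then $s_\nu$ is eventually zero. Otherwise the semialgebraic set $\{f(y):(\xi,y)\in Z\}$, which contains $t_1,t_2,\dots$, contains an interval $J=(c,c+\delta)$.

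For $t\in J$ choose semialgebraically $(\xi(t),y(t))\in Z$ with $f(y(t))=t$ and with $s(t)=|y(t)-\xi(t)|$ as small as possible. After shrinking $\delta$, the function $s$ and the coordinates of $y$ are $C^1$ and monotone. As $y$ is bounded, $\int_J|y'|<\infty$. For fixed $t\in J$ the function
\[
\tau\mapsto\log\vf_{N,\xi(t)}(y(\tau))=\log\tau+N\log(1+|y(\tau)-\xi(t)|^2)
\]
has a minimum at $\tau=t$. Its derivative vanishes there, so $1/M\le 1/t\le2Ns(t)|y'(t)|$. Thus $s>0$ and $\int_J dt/s(t)<\infty$.

For large $\nu$ we have $0<s(t_\nu)\le s_\nu$. Since $s_\nu\to0$, the monotone function $s$ must be nondecreasing. Hence, by \eqref{descent}, for all $\nu$ from some index $k$ on,
\[
\frac1m\int_{t_{\nu+1}}^{t_\nu}\frac{dt}{s(t)}\ge\frac{t_\nu-t_{\nu+1}}{ms_\nu}\ge\frac{s_{\nu+1}^2}{s_\nu}\ge2s_{\nu+1}-s_\nu.
\]
Adding these inequalities shows that the partial sums of $\sum_{\nu>k}s_\nu$ are bounded by $s_k+m^{-1}\int_Jdt/s(t)$.
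\end{proof}

\end{document}
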